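\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\def\la{\lambda}\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}
\def\La{\Lambda}\def\De{\Delta}
\def\dH{\check H}\def\bH{\bar H}\def\bM{\bar M}
\def\sZ{\mathcal Z}\def\sT{\mathcal T}\def\sB{\mathcal B}\def\sE{\mathcal E}
\def\fs{\mathfrak s}\def\ft{\mathfrak t}\def\fu{\mathfrak u}
\def\fT{\mathfrak T}\def\fS{\mathfrak S}

\begin{document}
\title[Stratifying the $q$-Schur$^{1.5}$ algebra]
{Stratifying the $q$-Schur$^{1.5}$ algebra by Mackey's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the $q$-Schur$^{1.5}$ algebra of type $D_r$,
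defined by Du and Scott, is free, commutes with base change and is
standardly stratified. The proof does not need $2$ to be invertible.
The last section compares our standard modules with those proposed by
Du and Scott. They agree when $r$ is odd or $r=4$. For even $r\ge6$
the proposed modules do not form a standard stratifying system, so that
the original statement needs a correction.
\end{abstract}
\maketitle

In \cite{DS}, Du and Scott attached an endomorphism algebra
$\mathcal S_q^{1.5}(n,r)=\End(\sT)$ to the Hecke algebra of type $D_r$.
Their main results \cite[7.1--7.3]{DS} assume that $2$ is invertible.
They assert that this algebra is free and commutes with base change,
that it is quasi-hereditary for odd $r$, and that the modules
$\Hom(S_\la,\sT)$, with $S_\la$ a Specht module of type $B$, form a
standard stratifying system. The proof occupies \cite[\S\S4--7]{DS}.
It computes intersections of left and right ideals, builds bases for
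them in two ways, deduces an $\Ext^1$ vanishing theorem, and applies
the criterion of \cite{DPS}. We know of no other proof.

Here all of this is replaced by one observation: a homomorphism in
type $D$ differs from one in type $B$ on at most one double coset,
where it contributes a homomorphism of type $A$. A basis and the
stratification follow at once. We quote Mackey's formula and the
semistandard basis theorem in types $A$ and $B$, which is also the
starting point of \cite{DS}. No result of \cite{DS} is used. The
argument works over $\mathbb Z[q,q^{-1}]$, and so confirms the
expectation of \cite[7.5(a)]{DS} that $2$ need not be inverted.

One correction is unavoidable. Our standard module $\De(\la)$ consists
of those maps $S_\la\to\sT$ which extend to the $q$-permutation module
containing $S_\la$. For $r$ odd or $r=4$ we prove that every map
extends, which gives \cite[7.3]{DS} exactly as stated. For every even
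$r\ge6$ we prove that the statement with the full modules
$\Hom(S_\la,\sT)$ is false. It becomes true, for the same algebra and
the same quasi-poset, with the modules $\De(\la)$.

The computation of Hom spaces by double cosets goes back to \cite{DJ1}
in type $A$ and \cite{DJM1,DS0} in type $B$. A double coset count for odd
$r$ is suggested in \cite[7.5(a)]{DS}, and the splitting of double cosets
from type $B$ to type $D$ is used for other $q$-Schur algebras in
\cite{DLZ}. The extra homomorphisms for even $r$ are central to
\cite{Hu,HM,LNX}, where the parameters are assumed to be separated.
Our passage from a basis to a filtration is the usual one for cellular
algebras \cite{GL}.

Section 1 fixes notation and recalls the semistandard bases. Section 2
contains the Mackey computation, and Section 3 proves the main results.
Section 4, on which the earlier sections do not depend, makes the
comparison with Specht modules. Numbered references to \cite{DS} are
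to the arXiv version.

\section{Hecke algebras and $q$-permutation modules}

\noindent{\bf Notation.}
Fix $n\ge1$, $r\ge4$ and a commutative algebra $R$ over
$\sZ=\mathbb Z[q,q^{-1}]$. Let $W$ be the group of signed permutations
of $1,\dots,r$, acting on the right. Its Coxeter generators
$S=\{s_0,\dots,s_{r-1}\}$ are the sign change $s_0$ at $1$ and the
transpositions $s_i=(i,i+1)$. Let $H$ be the Hecke algebra over $R$
with basis $\{T_v\}_{v\in W}$, in which the generators $T_i=T_{s_i}$ satisfy
$$T_0^2=1,\qquad (T_i-q)(T_i+1)=0\quad(i\ge1).$$
The $T_v$ for which $v$ changes an even number of signs span the Hecke
algebra $\dH$ of type $D_r$, and $H=\dH\oplus T_0\dH$. For $I\subseteq S$
we have the parabolic subgroup $W_I$, the subalgebra $H_I$, and
$\dH_I=H_I\cap\dH$.

For $1\le a\le r$, put $I_a=S\setminus\{s_a\}$, and let $\bH_a$ be the
Hecke algebra of $\fS_a\times\fS_{r-a}$, generated by the $T_i$ with
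$i\ne0,a$. A right $\bH_a$-module $X$ becomes an $H_{I_a}$-module on
letting $T_0$ act as $1$. We write
$$\Ind X=X\otimes_{H_{I_a}}H.$$
Define commuting elements by $L_1=T_0$ and $L_{i+1}=q^{-1}T_iL_iT_i$, and put
$$\pi_a=\prod_{i=1}^a(1+L_i),\qquad
\check\pi_a=\prod_{i=2}^a(1+T_0L_i).$$
Recall (see \cite[\S3]{DJ2}) that $\pi_a$ is central in $H_{I_a}$, that
$\pi_aT_0=\pi_a$, and that $\pi_a-1$ is a combination of elements $T_t$,
with $t\ne1$ a product of sign changes at some of $1,\dots,a$.

All bicompositions $\la=(\la^{(1)},\la^{(2)})$ below have size $r$ and
satisfy $|\la^{(1)}|\ge|\la^{(2)}|$. We call $\la$ \emph{balanced} if
equality holds. In that case we write $r=2m$ and
$\la^\star=(\la^{(2)},\la^{(1)})$. Let $\Pi$ be the set of bicompositions
whose components have $\max(n,r)$ and $n$ parts respectively, zeros
allowed, and let $\La\subseteq\Pi$ be the set of bipartitions in it.
Dominance $\trianglelefteq$ compares the partial sums of the sequences
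obtained by juxtaposing the two components, with first components
padded to the same length. A bipartition dominating an element of
$\Pi$ lies in $\La$. We give $\La$ the preorder $\le$ generated by
dominance and by $\la\le\la^\star$ when $\la,\la^\star\in\La$. This is
the preorder generated by the relation used in \cite[7.3]{DS}.
We write $\la<\nu$ if $\la\le\nu$ and $\nu\not\le\la$.

For a bicomposition $\la$ with $|\la^{(1)}|=a$, let $\bar x_\la$ be the sum
of the $T_v$ over the Young subgroup of $\la$, and put
$$x_\la=\pi_a\bar x_\la,\qquad M^\la=x_\la H,\qquad \bM^\la=\bar x_\la\bH_a.$$
The \emph{$q$-Schur$^{1.5}$ algebra} over $R$ is the endomorphism algebra
of the $\dH$-module $\bigoplus_{\la\in\Pi}\check\pi_{|\la^{(1)}|}\bar x_\la\dH$.

\begin{lem}\label{basic}
\textup{(a)} If $\la\lhd\nu$ in $\La$, then $\la<\nu$.

\textup{(b)} $M^\la\cong\Ind\bM^\la$, with $x_\la$ corresponding to
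$\bar x_\la\otimes1$.

\textup{(c)} $M^\la\cong\check\pi_a\bar x_\la\dH$ as $\dH$-modules,
where $a=|\la^{(1)}|$.
\end{lem}

\begin{proof}
(a) Attach to $\la$ the pair consisting of $|\la^{(1)}|$ and the sum of the
squares of all its parts. This pair is unchanged by $\star$, and it
increases strictly, in lexicographic order, along $\lhd$.

(b) Multiplication by $\pi_a$ is injective on $\bH_a$, because the
component of $\pi_ah$ in $\bH_a$ is $h$. It therefore identifies the
$H_{I_a}$-modules $\bM^\la$ and $x_\la H_{I_a}$. Now use that $H$ is
free over $H_{I_a}$.

(c) We have $x_\la=(1+T_0)\check\pi_a\bar x_\la$, and left multiplication by
$1+T_0$ is injective on $\dH$. Also $x_\la H=x_\la\dH$, since $x_\la T_0=x_\la$.
\end{proof}

Thus the $q$-Schur$^{1.5}$ algebra is
$$A=A_R=\End_{\dH}(\sT),\qquad\text{where }\ \sT=\bigoplus_{\la\in\Pi}M^\la.$$
Maps act on the left, and $e_\la\in A$ is the projection onto $M^\la$.

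We now recall the semistandard bases. For a bipartition $\nu$, let
$\fT(\nu,\la)$ be the set of semistandard bitableaux of shape $\nu$ and
type $\la$. Each $\fs\in\fT(\nu,\la)$ comes from a non-empty set of standard
$\nu$-bitableaux $\mathbf s$, and these sets are disjoint. Let $h_\fs$
be the sum of the corresponding $T_{d(\mathbf s)}$, where
$d(\mathbf s)\in\fS_r$ carries the initial bitableau to $\mathbf s$.
Let $*$ be the anti-involution $T_v\mapsto T_{v^{-1}}$.

\begin{thm}[{\cite[6.6]{DJM2}, \cite[\S6.1]{DS0}, \cite{M}}]\label{ssb}
For $\fs\in\fT(\nu,\la)$ there are $H$-maps
$$\al_\fs:M^\nu\to M^\la,\ x_\nu\mapsto h_\fs^*x_\nu,\qquad
\be_\fs:M^\la\to M^\nu,\ x_\la\mapsto x_\nu h_\fs.$$

\textup{(a)} The $\al_\fs\be_\ft$, with $\nu$ a bipartition,
$\fs\in\fT(\nu,\la)$ and $\ft\in\fT(\nu,\mu)$, form a basis of
$\Hom_H(M^\mu,M^\la)$.

\textup{(b)} $\fT(\nu,\la)$ is empty unless $\nu\trianglerighteq\la$.
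The set $\fT(\nu,\nu)$ has one element $\fs$, and $h_\fs=1$.

\textup{(c)} If $\nu$ and $\la$ are balanced, then $h_\fs\in\bH_m$, and
the same formulas with $\bar x$ for $x$ define $\bH_m$-maps
$\bar\al_\fs,\bar\be_\fs$, which induce $\al_\fs,\be_\fs$. For balanced
$\la$ and $\mu$, the $\bar\al_\fs\bar\be_\ft$ with $\nu$ balanced form a
basis of $\Hom_{\bH_m}(\bM^\mu,\bM^\la)$.
\end{thm}

Part (c) is the type $A$ theorem, applied to each factor of
$\fS_m\times\fS_m$. Indeed, a semistandard bitableau of balanced shape
and type is just a pair of ordinary semistandard tableaux.

\section{Hom spaces in type $D$}

Let $I,J\subseteq S$, let $Y$ be a right $H_J$-module, and put
$N=Y\otimes_{H_J}H$. Then $N=\bigoplus_dY\otimes T_d$, where $d$ runs over
the shortest elements of the cosets $W_Jd$. Let $p_d:N\to Y$ be the
coefficient of $T_d$. If $d$ is shortest in $W_JdW_I$, put
$I(d)=I\cap d^{-1}Jd$, so that $W_{I(d)}=W_I\cap d^{-1}W_Jd$. Let $Y^d$
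be $Y$ with $T_s$ acting as $T_{dsd^{-1}}$ for $s\in I(d)$.

Mackey's formula says that $N|_{H_I}$ is the direct sum of the modules
$Y^d\otimes_{H_{I(d)}}H_I$, and induction from a parabolic subalgebra
coincides with coinduction \cite[\S2]{DJ1}, \cite[\S9.1]{GP}. Together
these give, for every right $H_I$-module $V$, an isomorphism
\begin{equation}\label{mackey}
\Hom_{H_I}(V,N)\overset\sim\longrightarrow
\bigoplus_d\Hom_{H_{I(d)}}(V,Y^d),\qquad g\mapsto(p_dg)_d,
\end{equation}
where $d$ runs over the shortest double coset representatives.

When $r=2m$, let $w\in\fS_r$ interchange $i$ and $m+i$ for $1\le i\le m$.
Conjugation by $w$ swaps the two tensor factors of $\bH_m$. We write
$h\mapsto h^\star$ for this automorphism and $Y^\star$ for the twist of a
module by it. Thus $(\bM^\la)^\star\cong\bM^{\la^\star}$.

\begin{thm}\label{key}
Let $a,b\ge r/2$, and let $X$ and $Y$ be right modules for $\bH_a$ and $\bH_b$.

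\textup{(a)} If $a+b>r$, every $\dH$-map $\Ind X\to\Ind Y$ is $H$-linear.

\textup{(b)} If $a=b=m=r/2$, there is an exact sequence
$$0\to\Hom_H(\Ind X,\Ind Y)\to\Hom_{\dH}(\Ind X,\Ind Y)
\overset\rho\to\Hom_{\bH_m}(X,Y^\star)\to0,$$
natural in $X$, where $\rho(f)(x)=p_w\bigl(f(x\otimes1)(1-T_0)\bigr)$.
\end{thm}

\begin{proof}
Put $I=I_a$, $J=I_b$ and $N=\Ind Y$. The $H_I$-module
$\tilde X=X\otimes_{\dH_I}H_I$ is $X\oplus X$, with $\bH_a$ acting diagonally
and $T_0$ swapping the summands. Since $s_0\in I$, we have
$H=H_I\otimes_{\dH_I}\dH$. Frobenius reciprocity, used twice, gives
$$\Hom_{\dH}(\Ind X,N)\cong\Hom_{\dH_I}(X,N)\cong\Hom_{H_I}(\tilde X,N).$$
Here $f$ corresponds to
$\tilde f:(x,x')\mapsto f(x\otimes1)+f(x'\otimes1)T_0$.
So $f$ is $H$-linear if and only if $\tilde f$ kills the submodule
$$X'=\tilde X(1-T_0)=\{(x,-x)\mid x\in X\}.$$
By \eqref{mackey} for $V=X'$, this holds if and only if every
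$p_d\tilde f$ kills $X'$.

Suppose $s_0\in I(d)$. Then $ds_0d^{-1}$ is a sign change lying in $S$,
so it is $s_0$. Hence $T_0$ acts as $1$ on $Y^d$, and $p_d\tilde f$ kills
$X'$ automatically.

Suppose $s_0\notin I(d)$. Then $W_I\cap d^{-1}W_Jd$ contains no sign
change, so $d$ maps $\{1,\dots,b\}$ into $\{\pm(a+1),\dots,\pm r\}$.
This is impossible if $a+b>r$, which proves (a). If $a=b=m$, then $d$
interchanges $\{\pm1,\dots,\pm m\}$ with its complement. As $W_I=W_J$
contains all signed permutations of $1,\dots,m$, such elements form one
double coset. Its shortest element is $w$, and $H_{I(w)}=\bH_m$,
$Y^w=Y^\star$.

Since $\rho(f)(x)=p_w\tilde f(x,-x)$, the kernel of $\rho$ consists of the
$H$-linear maps. By \eqref{mackey} for $V=\tilde X$, the map
$p_w\tilde f$ can be any $\bH_m$-map $X\oplus X\to Y^\star$, so $\rho$
is onto. Naturality is clear from the formula for $\rho$.
\end{proof}

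\section{The stratification}

For $\nu\in\La$, define $\sB(\nu)\subseteq Ae_\nu$ to consist of the
following maps:
\begin{itemize}
\item the $\al_\fs:M^\nu\to M^\la$, for $\la\in\Pi$ and $\fs\in\fT(\nu,\la)$;
\item if $\nu$ is balanced, one $\dH$-map $\ga_\fs:M^\nu\to M^\la$ with
$\rho(\ga_\fs)=\bar\al_\fs$, for each balanced $\la\in\Pi$ and each
$\fs\in\fT(\nu,\la^\star)$.
\end{itemize}
The $\ga_\fs$ exist by Theorem \ref{key}(b).

\begin{thm}\label{basis}
For $\mu\in\Pi$, the module $Ae_\mu$ is $R$-free with basis
$$\{\,y\be_\ft\mid \nu\in\La,\ y\in\sB(\nu),\ \ft\in\fT(\nu,\mu)\,\}.$$
In particular $A_R$ is free, and $A_\sZ\otimes_\sZ R\to A_R$ is an isomorphism.
\end{thm}

\begin{proof}
Consider $e_\la Ae_\mu=\Hom_{\dH}(M^\mu,M^\la)$. The $\al_\fs\be_\ft$ form
a basis of its $H$-linear part. If $\la$ or $\mu$ is unbalanced, this
part is everything by Theorem \ref{key}(a), and no product
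$\ga_\fs\be_\ft$ lies in $e_\la Ae_\mu$. If both are balanced, naturality
gives $\rho(\ga_\fs\be_\ft)=\bar\al_\fs\bar\be_\ft$. These form a basis of
$\Hom_{\bH_m}(\bM^\mu,\bM^{\la^\star})$, so Theorem \ref{key}(b) gives
the first assertion.

The formulas for $\al_\fs$, $\be_\ft$ and $\rho$ do not depend on $R$.
Hence a choice of the $\ga_\fs$ over $\sZ$ specializes to a choice over
$R$, and base change carries a basis to a basis.
\end{proof}

A \emph{standard stratifying system} for $A$ consists of $R$-projective
modules $\De(\la)$ and finitely generated projective $A$-modules
$P(\la)$, for $\la\in\La$, with the following properties
(\cite[1.2.4]{DPS}, where such systems are called strict; see also
\cite[\S2.1]{DPS2}).
\begin{itemize}
\item[(S1)] $\Hom_A(P(\la),\De(\mu))\ne0$ implies $\la\le\mu$.
\item[(S2)] Each simple $A$-module is a quotient of some $\De(\la)$.
\item[(S3)] There is a surjection $P(\la)\to\De(\la)$ whose kernel has
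a finite filtration with sections $\De(\nu)$, $\nu>\la$.
\end{itemize}
For Noetherian $R$, such a system makes $A$ standardly stratified
\cite[1.2.8]{DPS}. For $\la\in\La$ we put
$$P(\la)=Ae_\la,\qquad
N(\la)=\sum_{\kappa\rhd\la}\ \sum_{\fu\in\fT(\kappa,\la)}A\be_\fu,\qquad
\De(\la)=P(\la)/N(\la).$$

\begin{thm}\label{main}
Over any commutative $\sZ$-algebra $R$, the module $\De(\la)$ is $R$-free
on the image of $\sB(\la)$, and the $\De(\la)$ and $P(\la)$ form a
standard stratifying system for $A$.
\end{thm}

\begin{proof}
By Theorems \ref{basis} and \ref{ssb}(b), $\sB(\nu)$ spans $\De(\nu)$ for
each $\nu\in\La$. Fix $\mu\in\Pi$. List the semistandard bitableaux of
type $\mu$ as $\ft_1,\dots,\ft_k$, with shapes $\nu_1,\dots,\nu_k$, so
that $\nu_j\rhd\nu_i$ implies $j<i$. Put $P_i=\sum_{j\le i}A\be_{\ft_j}$.

Let $\fu\in\fT(\kappa,\nu_i)$ with $\kappa\rhd\nu_i$. The map
$\be_\fu\be_{\ft_i}:M^\mu\to M^\kappa$ is $H$-linear. By Theorem \ref{ssb}
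it is a combination of maps $\al_\fs\be_{\ft_j}$ with
$\nu_j\trianglerighteq\kappa$, and so with $j<i$. Thus
$N(\nu_i)\be_{\ft_i}\subseteq P_{i-1}$, and right multiplication by
$\be_{\ft_i}$ induces a surjection
\begin{equation}\label{section}
\De(\nu_i)\longrightarrow P_i/P_{i-1}.
\end{equation}
By induction, $P_i$ is spanned by the $y\be_{\ft_j}$ with $j\le i$ and
$y\in\sB(\nu_j)$. These are linearly independent by Theorem \ref{basis}.
So \eqref{section} takes the spanning set $\sB(\nu_i)$ to a basis.
It is therefore an isomorphism, and $\De(\nu_i)$ is free on $\sB(\nu_i)$.

If $\mu\in\La$, then $\nu_k=\mu$, $P_{k-1}=N(\mu)$, and $\nu_i\rhd\mu$ for
$i<k$. With Lemma \ref{basic}(a), this proves the freeness assertion
and (S3). Next, $A=\bigoplus_{\mu\in\Pi}Ae_\mu$ is filtered by modules
$\De(\nu)$. A simple quotient of $A$ is a quotient of one of the
sections, which gives (S2).

Finally, let $\la,\mu\in\La$ and suppose that
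$\Hom_A(P(\la),\De(\mu))=e_\la\De(\mu)$ is non-zero. Then some element of
$\sB(\mu)$ has target $M^\la$. So either $\la\trianglelefteq\mu$, or
$\la,\mu$ are balanced and $\la^\star\trianglelefteq\mu$. In the second
case $\la\trianglelefteq\mu^\star$, whence $\mu^\star\in\La$ and
$\la\le\mu^\star\le\mu$. This proves (S1).
\end{proof}

\begin{cor}
If $r$ is odd, then $A=\End_H(\sT)$. So $A$ is a centralizer subalgebra
of the $q$-Schur$^2$ algebra, and it is quasi-hereditary when $R$ is
Noetherian.
\end{cor}

\begin{proof}
No bicomposition is balanced, so Theorem \ref{key}(a) gives the equality,
and $\sT$ is a direct summand of the module defining the $q$-Schur$^2$
algebra. The preorder $\le$ is now a partial order, and
$\End_A(\De(\la))=R$ because $e_\la\De(\la)=Re_\la$. Hence the system of
Theorem \ref{main} is a quasi-hereditary structure.
\end{proof}

\section{Comparison with Specht modules}

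As in \cite[7.3]{DS}, we now take $R=\sZ[\frac12]$, with fraction field $K$.
We use the following facts about type $B$ \cite{DS0,DJM2}.

The left cell module $C^\la=Hx_\la/\sE^\la$ is the quotient of $Hx_\la$ by
the span of its cellular basis elements of shapes $\kappa\rhd\la$. It has
basis $T_{d(\mathbf s)}^*c_\la$, where $c_\la$ is the image of $x_\la$ and
$\mathbf s$ is standard of shape $\la$. The $L_i$ act triangularly on
this basis, and $c_\la$ is a common eigenvector. The diagonal entry of
$L_i$ at $\mathbf s$ is $q^{j-k}$ or $-q^{j-k}$, according as $i$ lies
in row $k$ and column $j$ of the first or the second component
\cite[3.7]{JM}.

Let $\tau$ be the symmetrizing trace on $H$, which picks out the
coefficient of $1$. Then $\langle z,hx_\la\rangle=\tau(hz)$ is a perfect
pairing of $M^\la$ with $Hx_\la$. The Specht module of \cite{DS} is
$S_\la=(\sE^\la)^\perp\subseteq M^\la$, the dual of $C^\la$. It is an
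$R$-direct summand of $M^\la$, and $M^\la$ is an $R$-direct summand of $H$.
The algebras $H_K$ and $\dH_K$ are semisimple, the $S_{\la K}$ are pairwise
non-isomorphic simple $H_K$-modules, and $M^\la_K$ is the direct sum of
$S_{\la K}$ and copies of modules $S_{\kappa K}$ with $\kappa\rhd\la$.

The standard modules proposed in \cite[7.3]{DS} are
$$D(\la)=\Hom_{\dH}(S_\la,\sT),\qquad\la\in\La.$$

\begin{lem}\label{compare}
\textup{(a)} $S_\la$ is the common kernel of the maps in $N(\la)$.
Restriction embeds $\De(\la)$ in $D(\la)$, and $\De(\la)_K=D(\la)_K$.

\textup{(b)} For $h\in H$ and $p\in R$, we have $hS_\la\subseteq pH$ if and
only if $hc_\la\in pC^\la$.
\end{lem}

\begin{proof}
(a) The generators $\be_\fu:M^\la\to M^\kappa$ of $N(\la)$ kill $S_\la$,
since $S_{\la K}$ does not occur in $M_K^\kappa$. A copy of $S_{\kappa K}$
in $M^\la_K$, with $\kappa\rhd\la$, survives under some $H_K$-map to
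$M^\kappa_K$. By Theorem \ref{ssb} it then survives under some generator
$\be_\fu$. So $0\to S_{\la K}\to M^\la_K\to\bigoplus_\fu M^\kappa_K$ is
exact, which gives the first claim. The exact functor
$\Hom_{\dH_K}(-,\sT_K)$ turns this sequence into an isomorphism
$\De(\la)_K\cong D(\la)_K$, and $\De(\la)$ is torsion-free.

(b) As $S_\la$ is a right ideal and $\tau$ is symmetrizing,
$hS_\la\subseteq pH$ if and only if
$\tau(hS_\la)=\langle S_\la,hc_\la\rangle$ lies in $pR$. Now use the duality
of $S_\la$ and $C^\la$.
\end{proof}

Since $2$ is invertible, the $\ga_\fs$ can be chosen explicitly. Let
$\eta$ be the automorphism of $H$ which fixes $\dH$ and negates $T_0$. For
$r=2m$, put $\pi_m^-=\eta(\pi_m)$ and
$$\theta(z)=\pi_mT_w\eta(z)=\eta(\pi_m^-T_wz)\qquad(z\in\pi_mH).$$
The value $\theta(\pi_m)$ is the element $v_{m,m}$ of \cite{DJ2}, up to a unit.
The map $\theta$ is $\dH$-linear and anticommutes with the action of $T_0$.
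For $h\in\bH_m$ we have $\theta(\pi_mh)=\pi_mh^\star T_w\pi_m^-$, so $\theta$
maps $M^{\la^\star}$ to $M^\la$ for balanced $\la$. The terms of
$\pi_m^-$ other than $1$ do not contribute to $p_w$, and
$\pi_m^-(1-T_0)=2\pi_m^-$. Hence $\rho(\theta)$ is twice the identity of
$\bM^{\la^\star}$. From now on we take $\ga_\fs=\frac12\theta\al_\fs$.

\begin{thm}\label{agree}
If $\la$ is unbalanced or $r=4$, then $\De(\la)=D(\la)$. Thus the $D(\la)$
are free and form a standard stratifying system when $r$ is odd or $r=4$.
\end{thm}

\begin{proof}
By Lemma \ref{compare}(a), any $f\in e_\mu D(\la)$ is the sum of a
$K$-combination of maps $\al_\fs$ and a $K$-combination of maps $\ga_\fs$.
The first commutes and the second anticommutes with $T_0$, so both lie
in $D(\la)$. Write the first as $p^{-1}\sum a_\fs\al_\fs$ with $p,a_\fs\in R$.
Lemma \ref{compare}(b) gives $\sum a_\fs h_\fs^*c_\la\in pC^\la$. The
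$h_\fs^*c_\la$ are sums over disjoint non-empty sets of basis elements,
so $p$ divides every $a_\fs$. This settles the unbalanced case.

Now let $r=4$ and let $\la$ be balanced. Each component of $\la$ has only
one standard tableau, so there is at most one $\ga_\fs$ with target
$M^\mu$, and it is the restriction of $\frac12\theta$. As $R$ is factorial,
it suffices to show that $\theta(S_\la)\not\subseteq pH$ for each prime
$p\in R$, that is, $\pi_2^-T_wc_\la\notin pC^\la$. We have
$C^\la=\sum_d\bH_2T_d\bH_2c_\la$ with $d\in\{1,s_2,w\}$. The first two
summands are killed by $\pi_2^-$, because it commutes with $\bH_2$, while
$1-T_0$ commutes with $T_{s_2}$ and kills $\bH_2c_\la$. So
$\pi_2^-C^\la=\bH_2\pi_2^-T_wc_\la$. It remains to see that $\pi_2^-$ is
non-zero on $C^\la\otimes F$, where $F$ is the fraction field of $R/p$.

Let $V\ne0$ be the joint generalized eigenspace of the $L_i$ belonging to
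the bitableau with $1,2$ in the second component. The eigenvalues are
$(-1,-q^{\pm1},1,q^{\pm1})$. Suppose that $(1-L_1)(1-L_2)$ kills $V$. Then
$L_2=1$ on $V$, so $q=-1$ in $F$ and the eigenvalues are $(-1,1,1,-1)$.
The element $T_2$ commutes with $L_1$, $L_4$, $L_2+L_3$ and $L_2L_3$, so it
preserves $V$. Hence $L_3=-T_2^2$ on $V$. But $(T_2+1)^2=0$, so $L_3$ has
eigenvalue $-1\ne1$ on $V$, a contradiction.
\end{proof}

For the rest of the section, $r=2m\ge6$ and $\la=((m),(m))$.

\begin{lem}\label{div}
$\pi_m^-C^\la\subseteq(q+1)C^\la$.
\end{lem}

\begin{proof}
Let $\hat H$ be the affine Hecke algebra over $R$, with generators
$T_1,\dots,T_{r-1}$ and $L_1^{\pm1},\dots,L_r^{\pm1}$. It maps onto $H$. Let
$\hat H'$ be the subalgebra obtained by omitting $T_m$. Consider the
$R$-free module $U=\hat H\otimes_{\hat H'}Ru$, where $T_iu=-u$ for $i<m$,
$T_iu=qu$ for $i>m$, and $L_1,\dots,L_r$ act on $u$ by the two strings
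$$1,\ q^{-1},\ \dots,\ q^{1-m}\qquad\text{and}\qquad
q^{-1},\ 1,\ \dots,\ q^{m-2}.$$
Modulo $q+1$ these are the eigenvalues of $c_\la$. So $C^\la/(q+1)C^\la$ is
a quotient of $U$, and it suffices to prove that
$\pi_m^-=\prod_{i\le m}(1-L_i)$ kills $U$.

We use the Mackey filtration of $U$. For $0\le j\le m$, let $d_j$ swap the
blocks $\{m-j+1,\dots,m\}$ and $\{m+1,\dots,m+j\}$, preserving the order in
each. These are the shortest double coset representatives for
$\fS_m\times\fS_m$ in $\fS_r$. The modules $U_j=\sum_{i\le j}\hat H'T_{d_i}u$
filter $U$. By the Bernstein relations, the generator $T_{d_j}u$ of
$U_j/U_{j-1}$ is a common eigenvector of the $L_i$. The eigenvalues of
$L_1,\dots,L_m$ on it are the first $m-j$ terms of the first string,
followed by the first $j$ terms of the second.

Symmetric polynomials in $L_1,\dots,L_m$ are central in $\hat H'$, so they
act on each section by scalars. One of the eigenvalues just listed is
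always $1$, so $\pi_m^-$ kills every section. On the other hand,
$L_1\cdots L_m$ acts on the $j$th section by $q^{j(m-2)-m(m-1)/2}$. These
scalars are distinct because $m\ge3$. Hence $U_K$ is the direct sum of its
sections as an $\hat H'$-module, and $\pi_m^-U=0$.
\end{proof}

\begin{thm}\label{fail}
For even $r\ge6$ and any $n$, no choice of projective modules makes
$\{D(\nu)\}_{\nu\in\La}$ a standard stratifying system for $A$.
\end{thm}

\begin{proof}
Let $e$ be the sum of the $e_\mu$ with $\mu\in\Pi$ unbalanced, and put
$\bar A=A/AeA$. The basis elements $y\be_\ft$ of unbalanced shape lie in
$AeA$. They span a left ideal, by the proof of Theorem \ref{main}, and it
contains $eA$. So they form a basis of $AeA$. Since $\la=\la^\star$
dominates every balanced bipartition, it follows that
$N(\la)=AeAe_\la$, and that $e_\la\bar A$ has basis
$\{\be_\ft,\theta\be_\ft\}$, with $\ft$ of shape $\la$. Thus
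$$\Gamma=e_\la\bar Ae_\la=e_\la\De(\la)=R\oplus R\theta$$
is a commutative ring, and $e_\la\bar A$ is a free left $\Gamma$-module.

As $N(\la)\theta\subseteq N(\la)$, the map $\theta$ preserves $S_\la$. By
Lemmas \ref{div} and \ref{compare}(b), $\theta(S_\la)$ lies in
$(q+1)H\cap S_\la=(q+1)S_\la$. Put $E=e_\la D(\la)$, so that
$\Gamma\subseteq E\subseteq\Gamma_K$. For $f\in E$ we have
$\theta f=f\theta$ on $S_\la$. Therefore
\begin{equation}\label{thetaE}
\theta E\subseteq(q+1)E.
\end{equation}

Suppose that a surjection $P\to D(\la)$ satisfies (S3) for the family
$D(\nu)$. Every $\nu>\la$ is unbalanced, so
$D(\nu)=\De(\nu)=Ae\De(\nu)$ by Theorem \ref{agree}. Also $eD(\la)=0$. Hence
the kernel is $AeP$, and $D(\la)$ is a direct summand of some $\bar A^k$.
It follows that $E$ is a finitely generated projective $\Gamma$-module.
It is faithful, and $\Gamma$ is commutative, so $\Gamma$ is a direct summand
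of a power of $E$. Now \eqref{thetaE} gives $\theta\in(q+1)\Gamma$, which is
false.
\end{proof}

\begin{rem}
The map $z\mapsto(q+1)^{-1}\pi_m^-T_wz$ from $S_\la$ to $\eta(x_\la)H$ does not
extend to $M^\la$, because $\theta/(q+1)\notin\De(\la)$. So
$\Ext^1_H(M^\la/S_\la,\eta(x_\la)H)\ne0$, contrary to \cite[6.4(2)]{DS}.
The gap is in the proof of \cite[6.1]{DS}, which uses the inclusion
$\eta(x_\la)H\cap\sE^\la\subseteq\pi_m^-\sE^\la$ over every base ring. At
$q=-1$, Lemma \ref{div} puts the non-zero element $\pi_m^-T_wx_\la$ in the
left side. The right side is zero, since $\pi_m^-H\pi_{m+1}=0$
\cite[\S3]{DJ2}.
\end{rem}

\end{document}
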